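\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage[round,comma]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\supp}{\operatorname{supp}}

\title{Computing Nash equilibria of random games with arbitrary payoff distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a two-player game with $n$ strategies per player, whose payoffs are drawn independently from a common distribution. B\'ar\'any, Vempala, and Vetta proved that a Nash equilibrium can be found in polynomial time with high probability when this distribution is Gaussian or uniform, and left open the case of general distributions. We settle this case. For every distribution and every $\delta>0$, the Lemke-Howson algorithm, run in parallel from all strategies of one player, finds an exact equilibrium in $O(n^{2+\delta})$ operations with probability tending to $1$. One of the two payoff matrices may even be arbitrary. We also show that the probability of having no equilibrium with supports of size at most $k$ is at most $1/(k+1)+o(1)$, which is tight up to a constant factor. The algorithm extends to symmetric games and, for atomless distributions, to any fixed number of players.
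\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Context}
In 1964, \cite{LH64} proposed what has become the standard algorithm for computing a Nash equilibrium of a two-player game. It associates to each pure strategy a path on a polytope, and each of these paths leads to an equilibrium. There are games for which all paths are exponentially long \citep{SvS06}, and the problem itself is PPAD-complete \citep{CDT09}. It is then natural to ask whether random games are easier.

When the payoffs are drawn independently from an atomless distribution, a pure equilibrium exists with probability tending to $1-1/e$ \citep{GGN68}. The difficulty lies in the remaining games. \cite{BVV07} dealt with two distributions, the Gaussian and the uniform one. They proved that, with probability $1-O(1/\log n)$, there is an equilibrium with supports of size two, which can be found by enumeration in roughly cubic time. Their proof rests on estimates for Gaussian and uniform random polytopes, and they asked whether the result extends to more general distributions.

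A related question is the behavior of the Lemke-Howson algorithm on random games. \cite{CDP08} observed experimentally that it becomes very fast if each path is abandoned after a few pivots in favor of the next one; see also \cite{GPRS12} for random restarts. To our knowledge, no polynomial bound has been proved for such a method, even for Gaussian payoffs.

This paper deals with both questions.

\subsubsection*{Model}
A {\em bimatrix game} is given by two real $m\times n$ matrices $A$ and $B$. The first player chooses a probability vector $x$ on the rows, the second one chooses a probability vector $y$ on the columns, and they receive $x^TAy$ and $x^TBy$ respectively. The {\em support} $\supp(x)$ is the set of rows $i$ with $x_i>0$, and similarly for $y$. The pair $(x,y)$ is a {\em Nash equilibrium} if every $i\in\supp(x)$ maximizes $(Ay)_i$ and every $j\in\supp(y)$ maximizes $(B^Tx)_j$. The game is {\em symmetric} if $B=A^T$, and an equilibrium is symmetric if $x=y$.

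A matrix is {\em i.i.d.} if its entries are independent and have the same distribution. Unless otherwise stated, nothing is assumed about this distribution: it may have atoms, it may have no moments, it may depend on $m$ and $n$, and it is unknown to the algorithm. Running times count arithmetic operations and comparisons. On rational inputs, the numbers involved have polynomial size. Logarithms are natural, and $H_k=1+1/2+\cdots+1/k$.

\subsubsection*{Contribution}
First, let $n\leq m$, let $A$ be arbitrary, and let $B$ be i.i.d. We prove that, for every fixed $\delta>0$, following the Lemke-Howson paths in parallel gives an exact equilibrium in $O(m^{2+\delta})$ operations, with probability $1-O(\sqrt{\log\log m/\log m})$. The constants do not depend on $A$ or on the distribution. For a square game, this time is almost linear in the number of payoffs.

Second, we show that very little randomness is needed to create a small equilibrium. Take any game and put the rows of $B$ in a uniformly random order. With probability at least $1-1/(k+1)-o(1)$, one of the paths ends at an equilibrium with supports of size at most $k$. The same holds for the symmetric equilibria of an i.i.d. symmetric game, and this path then has at most $k2^k$ pivots, whatever the size of the game. The order $1/k$ cannot be improved, even for one fixed distribution. In particular, the enumeration of supports is {\em not} polynomial with high probability for all distributions, and another algorithm was indeed required.

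Third, we obtain an almost linear algorithm, succeeding with high probability, for any fixed number of players and any atomless distribution.

The approach comes from the work of \cite{MP14} on multiclass network equilibria. They use a hyperplane arrangement to bound the number of relevant supports when a certain vector of potentials has fixed dimension, and they use complementary pivoting when it does not. We combine the two tools, by using the arrangement to bound the length of a pivoting path. No dimension is fixed in our problem, and the new step is to show that one of the paths stays in a space of small dimension. It relies on the following observation: when a path meets a new row, exchanging two rows of $B$ makes it end there.

Our bounds hold with high probability, and we claim nothing about the expected running time. They concern the shortest of the paths, and not the path of a prescribed strategy.

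\subsubsection*{Related works}
The closest result is the one of \cite{BVV07} described above. For their two distributions, their bound on the probability of failure is smaller than ours. \cite{CLVZ25} give an algorithm with polynomial expected time for Bernoulli payoffs, for most values of the parameter. \cite{MB05} compute the asymptotic expected number of equilibria of Gaussian games. Some symmetry of the random model is needed: adding independent noise of constant magnitude to an arbitrary game leaves the problem PPAD-hard under randomized reductions \citep{BBHR20}. With three players or more, the exact problem is FIXP-complete \citep{EY10}, while a pure equilibrium of a random game still exists with probability tending to $1-1/e$ \citep{Dr70}.

Invariance under a finite group has been used to analyze Lemke's method on random linear programs \citep{AM85,To86}. The group there consists of sign changes, whereas ours consists of permutations. Our counting argument is an instance of the switching method from the theory of random graphs, see \cite{Wo99}. Bounding the extreme points of a sample by its coordinatewise maxima is an idea of \cite{BKST78}.

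\subsubsection*{Structure of the paper}
Section~\ref{sec:paths} recalls the complementarity formulation and the Lemke-Howson paths. Section~\ref{sec:algo} contains the main results: they are derived in Section~\ref{subsec:algo} from three propositions, which are proved in Sections~\ref{subsec:trace}--\ref{subsec:columns}. Section~\ref{sec:lower} gives the lower bound on the supports, and Section~\ref{sec:players} deals with more than two players.

\section{Equilibria and complementary paths}\label{sec:paths}

The material of this section is classical, see \cite{vS02}. Let $C$ be a nonnegative $N\times N$ matrix without zero column and let $q\in\R^N$ be positive. The set
$$\Pol(C)=\{(z,w)\in\R_+^N\times\R_+^N:\;Cz+w=q\}$$
is a polytope. Its vertex $(0,q)$ is the {\em origin}. The variables $z_l$ and $w_l$ are {\em twins}, and $l$ is their {\em label}. A {\em solution} is a point of $\Pol(C)$ with $z\neq0$ and $z_lw_l=0$ for all $l$.

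Given a game, we add to all payoffs the constant that makes the smallest one equal to $1$. The equilibria are unchanged. To a bimatrix game, we associate
\begin{equation}\label{eq:C}
N=m+n,\qquad C=\begin{pmatrix}0&A\\B^T&0\end{pmatrix},\qquad z=(x,y).
\end{equation}
Row $i$ has label $i$ and column $j$ has label $m+j$. When a symmetric equilibrium of a symmetric game is sought, we take instead $N=n$ and $C=A$.

\begin{proposition}\label{prop:lcp}
Let $q=(1,\ldots,1)$. After normalization, a solution is a Nash equilibrium in the first case, and a symmetric Nash equilibrium in the second one.
\end{proposition}

\begin{proof}
In the first case, all coordinates of $Ay$ and $B^Tx$ are at most $1$. Moreover, $x_i>0$ implies $(Ay)_i=1$, and $y_j>0$ implies $(B^Tx)_j=1$. Since one of $x$ and $y$ is nonzero, both are, and the conclusion follows. In the second case, $z_i>0$ implies that $(Az)_i=1$ is maximal.
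\end{proof}

From now on, we set $q_l=1+\varepsilon^l$, where $\varepsilon>0$ is sufficiently small and is handled symbolically. This is the usual lexicographic rule. Exactly $N$ variables then vanish at each vertex, and the sets of variables obtained in this way do not depend on $\varepsilon$. Putting $\varepsilon=0$ in a solution gives a solution for $q=(1,\ldots,1)$, without enlarging the support of $z$.

A {\em pivot} consists in releasing one of the variables that vanish at a vertex, and in moving along the resulting edge until a new variable vanishes. For a label $i$, the {\em path} $\Gamma_i$ starts at the origin by releasing $z_i$. If the variable that has just vanished has label $i$, the path ends. Otherwise, the twin of this variable is released. The theorem of \cite{LH64} states that $\Gamma_i$ visits no vertex twice and ends at a solution. The {\em length} of $\Gamma_i$ is its number of pivots. At each inner vertex of $\Gamma_i$, both variables of label $i$ are positive, both variables of one {\em duplicate} label vanish, and exactly one variable of every other label vanishes.

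We say that $\Gamma_i$ {\em meets} the label $i$ at the origin, and that it meets a label $l\neq i$ at the first vertex where $w_l=0$, if there is one. As long as $l$ has not been met, we have $z_l=0$ and $w_l>0$.

\section{A polynomial algorithm}\label{sec:algo}

\subsection{The algorithm}\label{subsec:algo}

Let $I$ be a set of $m$ labels. For a bimatrix game, $I$ is the set of rows. In the symmetric case, it is the set of all labels, and $m=n$. For $i\in I$, the {\em trace} $R_i=R_i(C)$ is the set of labels of $I$ met by $\Gamma_i$. It contains $i$. We define
$$\kappa(C)=\min_{i\in I}|R_i(C)|.$$
The algorithm has an integer parameter $k$, with $1\leq k\leq m$.
\begin{enumerate}
\item The paths $\Gamma_i$, $i\in I$, are advanced in turn, by one pivot each. A path is dropped as soon as it has met more than $k$ labels of $I$. When a path ends, its last vertex is returned.
\item If all paths have been dropped, one of them is followed to its end.
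\end{enumerate}
The output is always an equilibrium.

Consider a vertex of a path that has not been dropped. In the symmetric case, $z$ has at most $k$ positive coordinates. In the bimatrix case, this holds for $x$. It also holds for $y$, since $|\supp(y)|$ is the number of rows $l$ with $w_l=0$. A pivot therefore requires the inversion of a matrix of order $O(k)$, and a ratio test on $O(N)$ polynomials in $\varepsilon$ with $O(k)$ terms each. This costs $O(k^2N)$ operations. Thus, {\em if some path has a trace of size at most $k$ and a length at most $L$, the algorithm stops after $O(k^2mNL)$ operations}. The end of such a path is an equilibrium with supports of size at most $k$.

The first proposition shows that there is usually a small trace. We denote by $C^{ir}$ the matrix obtained from $C$ by exchanging the columns $i$ and $r$. For the matrix~\eqref{eq:C} and $i,r\in I$, this amounts to exchanging two rows of $B$ while leaving $A$ unchanged.

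\begin{proposition}\label{prop:trace}
Let $C$ be a random matrix such that $C^{ir}$ has the same distribution as $C$ for all $i,r\in I$. Then, for $1\leq k\leq m$,
$$\PP(\kappa(C)>k)\leq\frac1{k+1}+\frac{e\log(k+1)}m.$$
Moreover, $\E\,\kappa(C)\leq1+e\log m$.
\end{proposition}

The second one is deterministic. It bounds the length of a path with a small trace.

\begin{proposition}\label{prop:length}
Suppose that $|R_i|\leq k$. In the bimatrix case, if $\Gamma_i$ meets at most $M$ columns, its length is at most $(2M+2)^k$. In the symmetric case, its length is at most $k2^k$.
\end{proposition}

The third one provides a value for $M$. We set
$$M_k=12(k+2)(1+\log m)^{k+1}\qquad\mbox{and}\qquad L_k=(9+9\log m)^{k(k+1)}.$$

\begin{proposition}\label{prop:columns}
Let $B$ be i.i.d., with $n\leq m$, and let $1\leq k\leq m$. With probability at least $1-1/m$, the following holds for every set $R$ of at most $k$ rows: there are at most $M_k$ columns $j$ such that $w_{m+j}$ vanishes at some point of $\Pol(C)$ with $\supp(x)\subseteq R$.
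\end{proposition}

Together, they give our main result.

\begin{theorem}\label{thm:main}
Let $n\leq m$ and $1\leq k\leq m$. Let $A$ be any $m\times n$ matrix and let $B$ be i.i.d. with any distribution. With probability at least
$$1-\frac1{k+1}-\frac{1+e\log(k+1)}m,$$
one of the paths $\Gamma_1,\ldots,\Gamma_m$ has a trace of size at most $k$ and a length at most $L_k$.

In particular, for every fixed $\delta>0$ and a suitable $k$, the algorithm finds a Nash equilibrium in $O(m^{2+\delta})$ operations with probability $1-O(\sqrt{\log\log m/\log m})$. The constants depend only on $\delta$.
\end{theorem}

\begin{proof}
We have $2M_k+2\leq26(k+2)(1+\log m)^{k+1}$ and $26(k+2)\leq9^{k+1}$, whence $(2M_k+2)^k\leq L_k$. The first statement thus follows from the three propositions. For the second one and $m$ large, take
\begin{equation}\label{eq:k}
k=\left\lfloor\sqrt{\frac{\delta\log m}{4\log\log m}}\right\rfloor,
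\end{equation}
for which $L_k=m^{\delta/4+o(1)}$.
\end{proof}

If $A$ and $B$ are independent i.i.d. matrices, we apply the theorem conditionally on $A$. The assumption $n\leq m$ is then no restriction, since the roles of the players can be exchanged.

Without Proposition~\ref{prop:columns}, we get a result under much weaker assumptions.

\begin{theorem}\label{thm:shuffle}
In each of the following situations, with probability at least $1-\frac1{k+1}-\frac{e\log(k+1)}m$, some path of length at most $L$ ends at an equilibrium with supports of size at most $k$.
\begin{itemize}
\item The game is obtained from an arbitrary $m\times n$ game by putting the rows of $B$ in a uniformly random order, and $L=(2n+2)^k$.
\item The game is $(A,A^T)$, where the distribution of $A$ is invariant under permutations of the columns, and $L=k2^k$. The equilibrium is then symmetric.
\end{itemize}
In the second situation, which includes all i.i.d. matrices $A$, the algorithm finds a symmetric equilibrium in $O(n^{2+\delta})$ operations with probability $1-O(1/\log n)$, for every fixed $\delta>0$.
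\end{theorem}

\begin{proof}
Apply Propositions~\ref{prop:trace} and~\ref{prop:length}, with $M=n$. For the last statement, take $k=\lfloor\delta\log n\rfloor$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:trace}}\label{subsec:trace}

We first describe the effect of an exchange on the paths.

\begin{lemma}\label{lem:exchange}
Let $i$ and $r$ be distinct labels in $I$.
\begin{enumerate}
\item[(a)] If $R_l(C)$ contains neither $i$ nor $r$, then $R_l(C^{ir})=R_l(C)$.
\item[(b)] Suppose that the first $t+1$ labels of $I$ met by $\Gamma_i(C)$ are $i,r_1,\ldots,r_t$, in this order, and that $r=r_t$. Then $R_r(C^{ir})=\{r_1,\ldots,r_t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be the linear map that exchanges the coordinates $z_i$ and $z_r$ and leaves all others unchanged, including $w_i$ and $w_r$. It maps $\Pol(C)$ onto $\Pol(C^{ir})$, and hence pivots to pivots.

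(a) Every variable that is released or that becomes zero along $\Gamma_l(C)$ has a label different from $i$ and $r$. The map $\sigma$ changes neither these variables nor their twins. By induction on the number of pivots, $\Gamma_l(C^{ir})$ is the image of $\Gamma_l(C)$ by $\sigma$, and it meets the same labels.

(b) Let $v$ be the vertex at which $\Gamma_i(C)$ meets $r$. A variable that becomes zero before $v$ does not have label $i$, since the path would end there. It does not have label $r$ either, since $r$ has not been met. Now, $\Gamma_r(C^{ir})$ starts by releasing $z_r$, which corresponds by $\sigma$ to releasing $z_i$ in $\Pol(C)$. By the same induction, it follows the image of $\Gamma_i(C)$ up to $\sigma(v)$. The variable that vanishes there is $w_r$, so the path ends. The variable $w_i$ has remained positive, and the labels of $I$ that have been met are exactly $r_1,\ldots,r_t$.
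\end{proof}

An ordered pair $(r,i)$ of labels of $I$ is {\em critical} for a matrix if $i\notin R_r$ and if every trace of size at most $|R_r|$ contains $r$ or $i$. The {\em order} of the pair is $|R_r|$. We bound the number of critical pairs from below and from above. Write $\kappa=\kappa(C)$ and $F(t)=\PP(\kappa>t)$.

\begin{lemma}\label{lem:below}
For $t\geq1$, the expected number of critical pairs of order $t$ for $C$ is at least $mF(t)$.
\end{lemma}

\begin{proof}
Fix $i\in I$ and suppose that $\kappa>t$. The path $\Gamma_i(C)$ then meets at least $t$ labels of $I$ after $i$. Let $r$ be the $t$-th one. By Lemma~\ref{lem:exchange}(b), the trace $R_r(C^{ir})$ has size $t$ and does not contain $i$. By Lemma~\ref{lem:exchange}(a) applied to $C^{ir}$, a trace of $C^{ir}$ containing neither $r$ nor $i$ is also a trace of $C$, and has thus more than $t$ elements. Hence $(r,i)$ is critical of order $t$ for $C^{ir}$. This shows that
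$$F(t)\leq\sum_{r\in I\setminus\{i\}}\PP\big((r,i)\mbox{ is critical of order $t$ for }C^{ir}\big).$$
In each term, $i$ and $r$ are fixed, so $C^{ir}$ can be replaced by $C$. It remains to sum over $i$.
\end{proof}

\begin{lemma}\label{lem:above}
The number of critical pairs of order at most $k$ is zero if $\kappa>k$, and is at most $(m+k)\kappa$ otherwise.
\end{lemma}

\begin{proof}
The first case is clear, so suppose that $\kappa\leq k$. Fix a label $i$ for which some pair $(r,i)$ is critical of order at most $k$. Let $R$ be a smallest trace among those not containing $i$. We have $|R|\leq k$. For every critical pair $(r,i)$, we have $i\notin R_r$, whence $|R|\leq|R_r|$, and therefore $r\in R$. There are thus at most $|R|$ critical pairs whose second element is $i$.

Let $R^*$ be a trace of size $\kappa$. If $i\notin R^*$, then $|R|=\kappa$. For the $\kappa$ labels $i\in R^*$, we use $|R|\leq k$. The total is at most $m\kappa+\kappa k$.
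\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
Let $S_k=F(1)+\cdots+F(k)$ and $S_0=0$. Lemmas~\ref{lem:below} and~\ref{lem:above} give
$$mS_k\leq(m+k)\,\E[\kappa\mathbf 1_{\kappa\leq k}].$$
On the other hand, since $\kappa\geq1$,
$$1+S_k=\E\min(\kappa,k+1)=\E[\kappa\mathbf 1_{\kappa\leq k}]+(k+1)F(k).$$
Hence $(k+1)F(k)\leq1+kS_k/(m+k)$, which implies
\begin{equation}\label{eq:F}
F(k)\leq\frac1{k+1}+\frac{S_k}{m+1}.
\end{equation}
Since $F(k)=S_k-S_{k-1}$, this can be written $S_k\leq(1+\frac1m)(S_{k-1}+\frac1{k+1})$. By induction, for $k\leq m$,
$$S_k\leq\left(1+\frac1m\right)^k(H_{k+1}-1)\leq e\log(k+1).$$
Substituting this in~\eqref{eq:F} gives the first claim. The second one follows from $\E\,\kappa=1+S_{m-1}$.
\end{proof}

\begin{remark}
Suppose that $C$ is a uniformly random permutation matrix and that $I$ is the set of all labels. The traces are then the cycles of the permutation, and Lemma~\ref{lem:exchange}(b) is the familiar fact that a transposition cuts a cycle in two. The shortest cycle has an expected length of order $\log m$ \citep{SL66}, so the bound on $\E\,\kappa$ has the right order.
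\end{remark}

\subsection{Proof of Proposition~\ref{prop:length}}\label{subsec:length}

\begin{proof}
Write $R=R_i$. Consider first the bimatrix case, and let $J$ be the set of columns met by $\Gamma_i$. The polytope $\Pol(C)$ is the product of a polytope of dimension $m$, in the variables $x_l$ and $w_{m+j}$, and of a polytope of dimension $n$, in the variables $y_j$ and $w_l$, $l\leq m$. At a vertex, exactly $m$ variables of the first factor vanish.

Along $\Gamma_i$, the vector $x$ stays in $\R^R$. Consider in this space the arrangement of the $|R|+|J|$ hyperplanes
$$\{x_l=0\},\quad l\in R,\qquad\mbox{and}\qquad\Big\{\sum_{l\in R}B_{lj}x_l=q_{m+j}\Big\},\quad j\in J.$$
At a vertex of $\Gamma_i$, the vanishing variables of the first factor are the $m-|R|$ variables $x_l$ with $l\notin R$, and $|R|$ further variables, which correspond to hyperplanes of the arrangement and determine $x$. Thus $x$ is a vertex of the arrangement, and the number of its possible values is at most
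$$\binom{|R|+|J|}{|R|}\leq(M+1)^k.$$

At an inner vertex, the duplicate label is the label of one of these $|R|$ further variables: indeed, a row outside $R$ is never duplicate. Once $x$ and the duplicate label are known, so are the vanishing variables of the second factor. Their labels are the duplicate one and the labels other than $i$ whose variable in the first factor is positive. This determines $y$. Since no vertex is visited twice, the length of $\Gamma_i$ is at most $k(M+1)^k+1\leq(2M+2)^k$.

In the symmetric case, $z_l=0$ along the path for all $l\notin R$. An inner vertex is determined by its duplicate label, which lies in $R\setminus\{i\}$, and by the choice of the vanishing variable for each other label of $R\setminus\{i\}$. The length is thus at most $(k-1)2^k+1\leq k2^k$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:columns}}\label{subsec:columns}

\begin{proof}
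It is enough to consider the sets $R$ of exactly $k$ rows. We can write $B_{lj}=g(U_{lj})$, before the addition of the constant, where $g$ is nonincreasing and the $U_{lj}$ are independent and uniform on $(0,1)$. Fix $R$. A column $j$ is {\em dominated} if there is a column $j'>j$ with $U_{lj'}\leq U_{lj}$ for all $l\in R$. In this case, $B_{lj'}\geq B_{lj}$ for all $l\in R$, and $q_{m+j'}<q_{m+j}$. At every point with $\supp(x)\subseteq R$, we then have $w_{m+j}>w_{m+j'}\geq0$. It remains to count the columns that are not dominated.

Let $\Lambda=1+\log m$, $\tau=(k+2)\Lambda$, and $V_j=\prod_{l\in R}U_{lj}$. A column $j$ is {\em exceptional} if $(n-j)V_j<\tau$. Given $(U_{lj})_{l\in R}$, the column $j$ is not dominated with probability $(1-V_j)^{n-j}$. Hence, with probability at least $1-ne^{-\tau}$, every column is dominated or exceptional.

Since $-\log V_j$ is a sum of $k$ independent exponential variables, we have for $0<\theta\leq1$
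\begin{equation}\label{eq:product}
\PP(V_j\leq\theta)=\theta\sum_{a=0}^{k-1}\frac{\log^a(1/\theta)}{a!}\leq\theta\big(1+\log(1/\theta)\big)^{k-1}.
\end{equation}
A column $j<n$ is thus exceptional with probability at most $\tau\Lambda^{k-1}/(n-j)$, this bound being trivial when $n-j<\tau$. The expected number of exceptional columns is at most $1+\tau\Lambda^k\leq2\tau\Lambda^k=M_k/6$. The columns being independent, Chernoff's bound shows that this number exceeds $M_k$ with probability at most $(e/6)^{M_k}\leq e^{-\tau}$.

There are at most $m^k$ sets $R$. The total probability of failure is therefore at most
$$m^k(n+1)e^{-\tau}\leq2m^{k+1}(em)^{-(k+2)}\leq1/m.\qedhere$$
\end{proof}

\section{A lower bound on the supports}\label{sec:lower}

For Gaussian and uniform payoffs, supports of size two suffice with high probability. The next proposition shows that no fixed size suffices in general, and that the term $1/(k+1)$ in Theorems~\ref{thm:main} and~\ref{thm:shuffle} is optimal for bimatrix games up to a constant factor. Its proof relates small equilibria to the cycles of the best-response dynamics, whose structure in random games is the subject of \cite{KLZ26}.

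\begin{proposition}\label{prop:lower}
Let $A$ and $B$ be independent $n\times n$ i.i.d. matrices, whose entries $X$ satisfy $\PP(X>t)=1/t$ for $t\geq1$. For fixed $k$ and $n\to\infty$, the probability that there is no equilibrium with supports of size at most $k$ is at least $e^{-H_k}-o(1)\geq\frac1{ek}-o(1)$.
\end{proposition}

\begin{proof}
Consider the digraph on the $2n$ pure strategies with an arc of weight $A_{ij}$ from column $j$ to row $i$, and an arc of weight $B_{ij}$ from row $i$ to column $j$. Denote the weights by $c(v,u)$, and let $c^*(v)=\max_uc(v,u)$. Set $\gamma=1/(2k+2)$ and $\eta=2kn^{-\gamma}\log n$. An arc $(v,u)$ is {\em heavy} if $c(v,u)>n^{1-\gamma}$, {\em maximal} if $c(v,u)=c^*(v)$, and {\em almost maximal} if $c(v,u)\geq(1-\eta)c^*(v)$.

The following two properties hold with probability $1-o(1)$.
\begin{enumerate}
\item[(i)] We have $c^*(v)\geq n/(2\log n)$ for all $v$. Indeed, this fails for a given $v$ with probability at most $n^{-2}$.
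\item[(ii)] No set of $s\leq2k$ vertices spans more than $s$ heavy arcs. Indeed, the expected number of such sets of size $s$ is $O(n^sn^{(\gamma-1)(s+1)})=o(1)$.
\end{enumerate}

Assume them, and consider an equilibrium with supports of size at most $k$. Let $W$ be the union of the two supports, and let $p_v$ be the probability given to the strategy $v$. A strategy $u\in W$ is a best response. Its payoff $\pi_u=\sum_vp_vc(v,u)$ is thus at least $p_vc^*(v)$ for every strategy $v$ of the opponent. By (i), we get $\pi_u\geq n/(2k\log n)$, which is larger than $n^{1-\gamma}$ for $n$ large. Every $u\in W$ is therefore the head of a heavy arc coming from $W$. By (ii), this arc $(v,u)$ is unique, and so
$$p_vc(v,u)\geq\pi_u-n^{1-\gamma}\geq(1-\eta)\pi_u\geq(1-\eta)p_vc^*(v).$$
Following these arcs backwards, we find a cycle of almost maximal arcs of length at most $2k$.

A given arc is maximal with probability $1/n$. Let $Z$ be the largest weight of the $n-1$ other arcs with the same tail. We have $\E[1/Z]=\PP(X>Z)=1/n$, so the arc is almost maximal with probability at most $1/((1-\eta)n)$. Such events are independent for arcs with distinct tails. The digraph has $(1-o(1))n^{2l}/l$ cycles of length $2l$. Hence the expected number of cycles of length at most $2k$ whose arcs are all almost maximal, but not all maximal, is $o(1)$.

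Finally, let $Y$ be the number of cycles of maximal arcs of length at most $2k$. Almost surely, each vertex is the tail of exactly one maximal arc, so these cycles are vertex-disjoint. The same count shows that the $a$-th factorial moment of $Y$ tends to $H_k^a$ for every $a$. Thus $Y$ converges to a Poisson variable of mean $H_k$, and $\PP(Y=0)\to e^{-H_k}$.
\end{proof}

\begin{remark}
For this distribution and for every constant $c$, the enumeration of supports by increasing size takes more than $n^c$ steps with a probability bounded away from $0$.
\end{remark}

\section{Games with more players}\label{sec:players}

\subsection{The algorithm}

We now consider a fixed number $d\geq3$ of players with $n$ strategies each. The $dn^d$ payoffs are drawn independently from an atomless distribution. Every pure profile $s$ of the players $3,\ldots,d$ induces an $n\times n$ game $G_s$ between the first two players. The algorithm has again a parameter $k$, and $M_k$ and $L_k$ are defined with $m=n$.
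\begin{enumerate}
\item In each game $G_s$, each of the paths $\Gamma_1,\ldots,\Gamma_n$ is followed until it ends, meets more than $k$ rows, or has made $L_k$ pivots.
\item For each equilibrium $(x,y)$ of $G_s$ found in this way, we test whether the strategies in $s$ are best responses in the profile $(x,y,s)$. If they are, this profile is a Nash equilibrium of the whole game, and it is returned.
\end{enumerate}
This takes $O(k^2L_kn^d)$ operations.

\begin{theorem}\label{thm:players}
Fix $d\geq3$ and $\delta>0$, and choose $k$ as in~\eqref{eq:k}. The algorithm makes $O(n^{d+\delta})$ operations, and it finds a Nash equilibrium with a probability tending to $1$ as $n\to\infty$, uniformly over all atomless distributions.
\end{theorem}

The proof requires many disjoint small equilibria in the games $G_s$. In the rest of the section, $k$ is fixed, $n$ tends to infinity, and all estimates are uniform in the distribution.

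\subsection{Disjoint traces}

Let $A$ and $B$ be independent $n\times n$ i.i.d. matrices with an atomless distribution. A nonzero polynomial in their entries is almost surely nonzero, so the game is almost surely nondegenerate. The sequences of pivots then depend neither on $\varepsilon$ nor on the constant added to the payoffs, and they are preserved when the strategies are renumbered \citep{vS02}.

Let $R_i^0$ be the set of the first $k+1$ rows met by $\Gamma_i$, or the whole trace if it has fewer elements.

\begin{lemma}\label{lem:collision}
For $i\neq i'$, we have $\PP(R_i^0\cap R_{i'}^0\neq\emptyset)=o(1)$.
\end{lemma}

\begin{proof}
We explore a path by revealing row $l$ of $B$ when row $l$ is met, and column $j$ of $A$ when column $j$ is met. The revealed entries determine the next pivot. We stop when the path ends, has met $k+1$ rows, or has met more than $M_k$ columns. By Proposition~\ref{prop:columns}, with probability at least $1-1/n$, the last case occurs for no path.

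Explore $\Gamma_i$ first, and call {\em old} the rows and the columns that it meets. By symmetry, $i'$ is old with probability at most $k/(n-1)$. If it is not, explore $\Gamma_{i'}$, and stop also when an old row or column is met. This second exploration only reveals rows of $B$ and columns of $A$ that were still hidden. Conditionally on the first exploration, they can thus be taken, in their order of appearance, from two lists of $k+1$ and $\lfloor M_k\rfloor+1$ independent i.i.d. vectors of $\R^n$.

If an old row or column is met, its index maximizes a nonzero nonnegative combination of $k+1$ vectors of one list. No other index is then strictly better in all these $k+1$ vectors. For a given index and given vectors, this has probability $\E(1-V)^{n-1}$, where $V$ is a product of $k+1$ independent uniform variables. Applying~\eqref{eq:product} with $k+1$ factors and $\theta=\log n/(n-1)$, we see that this probability is $O((\log n)^{k+1}/n)$. There are only $(\log n)^{O(1)}$ choices for the old index and for the vectors, whence the result.
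\end{proof}

A trace is {\em small} if it has at most $k$ elements. The {\em greedy procedure} scans the small traces $R_l$ by increasing size, and keeps a trace if it is disjoint from those already kept. Ties are broken by a uniformly random order on the labels $l$, independent of the game. Let $\nu$ be the number of traces kept.

\begin{lemma}\label{lem:disjoint}
For every fixed integer $h\geq1$, we have $\PP(\nu<h)\leq h/H_k+o(1)$.
\end{lemma}

\begin{proof}
For a row $i$, run the greedy procedure on the small traces of $C$ that do not contain $i$. For $r\neq i$, set $\omega_i(C,r)=1/|R_r(C)|$ if $r$ belongs to one of the first $h$ traces kept and this trace has size at most $|R_r(C)|$. Set $\omega_i(C,r)=0$ otherwise. Each of these traces contributes at most $1$ to the sum over $r$, so
\begin{equation}\label{eq:weight}
\sum_{r\neq i}\omega_i(C,r)\leq h.
\end{equation}

Let $K$ be the union of the traces kept when the procedure is run on all small traces of $C$. A row $i$ is {\em free} if $R_i^0\cap K=\emptyset$. Suppose that $\nu<h$ and that $i$ is free. Every small trace intersects $K$, so $R_i$ is not small. Write $R_i^0=\{i,r_1,\ldots,r_k\}$, in the order in which the rows are met, and let $r=r_t$ for some $t\leq k$. We claim that $\omega_i(C^{ir},r)=1/t$.

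By Lemma~\ref{lem:exchange}(a), the matrices $C$ and $C^{ir}$ have the same small traces avoiding both $i$ and $r$, with the same labels. Since $i,r\notin K$, the procedure run on this common family keeps exactly the $\nu$ traces forming $K$. Run on the small traces of $C^{ir}$ avoiding $i$, it makes the same choices until it keeps a trace containing $r$. This happens at the latest when $R_r(C^{ir})$ is scanned: by Lemma~\ref{lem:exchange}(b), this trace is $\{r_1,\ldots,r_t\}$, which avoids $i$ and $K$. The trace kept at that moment has size at most $t$ and is among the first $\nu+1\leq h$ ones. This proves the claim.

Summing over $t$, using that $C^{ir}$ and $C$ have the same distribution, and applying~\eqref{eq:weight}, we get
$$H_k\,\PP(\nu<h\mbox{ and $i$ is free})\leq\sum_{r\neq i}\E\,\omega_i(C^{ir},r)=\sum_{r\neq i}\E\,\omega_i(C,r)\leq h.$$
Let $D$ be the largest number of sets $R_i^0$ containing a common row. Lemma~\ref{lem:collision} gives $\E[D(D-1)]=o(n^2)$, whence $\E D=o(n)$. If $\nu<h$, at most $hkD$ rows are not free. Summing the last inequality over $i$ thus gives $n\PP(\nu<h)-hk\,\E D\leq nh/H_k$.
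\end{proof}

\subsection{Proof of Theorem~\ref{thm:players}}

\begin{proof}
The running time follows from $L_k=n^{\delta/4+o(1)}$ for the value~\eqref{eq:k}. This value tends to infinity, and the probability of success is nondecreasing in $k$. It is thus enough to prove that, for fixed $k$ with $h=\lfloor H_k/4\rfloor\geq1$, the algorithm fails with probability at most $4/h+o(1)$.

A game $G_s$ is {\em good} if $\nu\geq h$ and if all its paths with a small trace have length at most $L_k$. We use an independent tie-breaking order for each $s$. By Lemma~\ref{lem:disjoint} and Propositions~\ref{prop:length} and~\ref{prop:columns}, the games $G_s$ are good independently, each with probability at least $1/2$ for $n$ large. In a good game, the first $h$ traces kept give $h$ equilibria $(x,y)$, in which the supports of $x$ are pairwise disjoint. We call the corresponding profiles $(x,y,s)$ {\em candidates}. They are all tested by the algorithm, and with probability $1-o(1)$ there are at least $hn^{d-2}/4$ of them.

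We now condition on the candidates, which are independent of the payoffs of the players $3,\ldots,d$. For a candidate and a player $p\geq3$, the $n$ strategies of $p$ have independent payoffs with a common atomless distribution. Hence $s_p$ is a best response with probability $1/n$, independently for the different players. The number $Y$ of candidates that are equilibria therefore has a conditional expectation $\mu$ satisfying $\mu\geq h/4$ with probability $1-o(1)$.

The tests of two distinct candidates $(x,y,s)$ and $(x',y',s')$ involve disjoint sets of payoffs, unless $s$ and $s'$ differ for exactly one player and the rectangles $\supp(x)\times\supp(y)$ and $\supp(x')\times\supp(y')$ intersect. In that case, both tests succeed with probability at most $n^{-1}n^{-2(d-3)}$. By invariance under renumbering, a given pair (row, column) lies in the rectangle of a candidate of $G_{s'}$ with probability at most $hk^2/n^2$. Since $G_s$ and $G_{s'}$ are independent, the expected number of such dependent pairs of candidates is $O(n^{d-1}\cdot n^{-2})$.

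The conditional variance of $Y$ is thus at most $\mu+\Delta$, where $\E\Delta=O(n^{d-3}n^{5-2d})=o(1)$. By Chebyshev's inequality,
$$\PP(Y=0)\leq\PP(\mu<h/4)+\frac4h+\frac{16\,\E\Delta}{h^2}=\frac4h+o(1).\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem[Adler and Megiddo(1985)]{AM85}
I.~Adler and N.~Megiddo. A simplex algorithm whose average number of steps is bounded between two quadratic functions of the smaller dimension. {\em Journal of the ACM}, 32, 1985.

\bibitem[B\'ar\'any et~al.(2007)]{BVV07}
I.~B\'ar\'any, S.~Vempala, and A.~Vetta. Nash equilibria in random games. {\em Random Structures \& Algorithms}, 31:391--405, 2007.

\bibitem[Bentley et~al.(1978)]{BKST78}
J.~L. Bentley, H.~T. Kung, M.~Schkolnick, and C.~D. Thompson. On the average number of maxima in a set of vectors and applications. {\em Journal of the ACM}, 25, 1978.

\bibitem[Boodaghians et~al.(2020)]{BBHR20}
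S.~Boodaghians, J.~Brakensiek, S.~B. Hopkins, and A.~Rubinstein. Smoothed complexity of 2-player Nash equilibria. In {\em FOCS}, 2020. arXiv:2007.10857.

\bibitem[Chen et~al.(2009)]{CDT09}
X.~Chen, X.~Deng, and S.-H. Teng. Settling the complexity of computing two-player Nash equilibria. {\em Journal of the ACM}, 56, 2009.

\bibitem[Codenotti et~al.(2008)]{CDP08}
B.~Codenotti, S.~De~Rossi, and M.~Pagan. An experimental analysis of Lemke-Howson algorithm. arXiv preprint, 2008.

\bibitem[Collevecchio et~al.(2025)]{CLVZ25}
A.~Collevecchio, G.~Lugosi, A.~Vetta, and R.-R. Zhang. Finding a Nash equilibrium of a random win-lose game in expected polynomial time. arXiv:2510.12846, 2025.

\bibitem[Dresher(1970)]{Dr70}
M.~Dresher. Probability of a pure equilibrium point in $n$-person games. {\em Journal of Combinatorial Theory}, 8, 1970.

\bibitem[Etessami and Yannakakis(2010)]{EY10}
K.~Etessami and M.~Yannakakis. On the complexity of Nash equilibria and other fixed points. {\em SIAM Journal on Computing}, 39, 2010.

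\bibitem[Gatti et~al.(2012)]{GPRS12}
N.~Gatti, G.~Patrini, M.~Rocco, and T.~Sandholm. Combining local search techniques and path following for bimatrix games. In {\em UAI}, 2012.

\bibitem[Goldberg et~al.(1968)]{GGN68}
K.~Goldberg, A.~J. Goldman, and M.~Newman. The probability of an equilibrium point. {\em Journal of Research of the National Bureau of Standards}, 72B, 1968.

\bibitem[Karelas et~al.(2026)]{KLZ26}
G.~N. Karelas, G.~Lugosi, and R.-R. Zhang. Cycle structure of best-response dynamics in random bimatrix games. arXiv:2610.29153, 2026.

\bibitem[Lemke and Howson(1964)]{LH64}
C.~E. Lemke and J.~T. Howson. Equilibrium points of bimatrix games. {\em Journal of the Society for Industrial and Applied Mathematics}, 12, 1964.

\bibitem[McLennan and Berg(2005)]{MB05}
A.~McLennan and J.~Berg. Asymptotic expected number of Nash equilibria of two-player normal form games. {\em Games and Economic Behavior}, 51, 2005.

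\bibitem[Meunier and Pradeau(2014)]{MP14}
F.~Meunier and T.~Pradeau. Computing solutions of the multiclass network equilibrium problem with affine cost functions. arXiv preprint, 2014.

\bibitem[Savani and von Stengel(2006)]{SvS06}
R.~Savani and B.~von Stengel. Hard-to-solve bimatrix games. {\em Econometrica}, 74, 2006.

\bibitem[Shepp and Lloyd(1966)]{SL66}
L.~A. Shepp and S.~P. Lloyd. Ordered cycle lengths in a random permutation. {\em Transactions of the American Mathematical Society}, 121, 1966.

\bibitem[Todd(1986)]{To86}
M.~J. Todd. Polynomial expected behavior of a pivoting algorithm for linear complementarity and linear programming problems. {\em Mathematical Programming}, 35, 1986.

\bibitem[von Stengel(2002)]{vS02}
B.~von Stengel. Computing equilibria for two-person games. In {\em Handbook of Game Theory}, volume~3. North-Holland, 2002.

\bibitem[Wormald(1999)]{Wo99}
N.~C. Wormald. Models of random regular graphs. In {\em Surveys in Combinatorics}. Cambridge University Press, 1999.

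\end{thebibliography}

\end{document}
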